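\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ebb}{\mathbb{E}}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\ELL}{\mathrm{L}^{2}}
\newcommand{\Gap}{\mathrm{Gap}}
\newcommand{\GapR}{\mathrm{Gap}_{\mathrm{R}}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Poincar\'e inequalities for Metropolis chains:\\
a meeting without Cheeger}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

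\begin{abstract}
We give a short, self-contained proof of the conductance and spectral gap
bounds of Andrieu, Lee, Power and Wang for the random walk Metropolis
algorithm. Both bounds follow from one elementary approximation lemma, which
replaces three-set isoperimetry, the accompanying case analysis and Cheeger's
inequality. The proof needs no spherical symmetry, allows any step size and
gives better constants.
\end{abstract}

\section{Introduction}

This note concerns the principal application in the report \cite{ALPW22} of
Andrieu, Lee, Power and Wang: the theorem of its Section~5.3 on the random walk
Metropolis (RWM) algorithm in high dimension. Let the target on $\R^d$ have an
$m$-strongly convex, $L$-smooth and spherically symmetric potential, and let the
Gaussian proposal have standard deviation $\varsigma/\sqrt{Ld}$ in each
coordinate, with $\varsigma\le0.073$. The theorem states that the conductance and
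the spectral gap of the RWM kernel $P$ satisfy
\begin{equation}\label{eq:original}
\kappa(0)\ge8.46\times10^{-5}\,\varsigma\sqrt{\frac{m}{Ld}},\qquad
\Gap(P)=\GapR(P)\ge8.94\times10^{-10}\,\varsigma^2\frac{m}{Ld}.
\end{equation}
The same authors later removed the symmetry assumption and the restriction on
$\varsigma$ in \cite{ALPW24}, which contains the simplest earlier proof known
to us.

Both proofs follow the conductance method of \cite{Lovasz,BC,DCWY}, surveyed in
\cite{Qin}. One first shows that the transition laws from nearby points overlap.
A three-set isoperimetric inequality for the target is then combined with this
overlap, through a case analysis, to bound the conductance. Finally, Cheeger's
inequality \cite{LS} turns the conductance bound into a spectral gap. The recent
extensions to non-smooth and steep potentials \cite{LT,Power} rest on the same
scheme.

We work directly with functions instead. Overlap implies that
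$|f(x)-f(y)|\le G(x)+G(y)$ for nearby $x$ and $y$, where $G(x)$ measures how much
$f$ changes in one step from $x$. By taking the supremum of $f-G$ over a ball and
averaging over the radius, we obtain a Lipschitz function whose distance to $f$
and whose gradient are both controlled pointwise by $G$. The classical Poincar\'e
inequality of the target, applied to this function, gives the conductance in
$\mathrm{L}^1$ and the spectral gap in $\ELL$. The overlap itself takes one
application of Jensen's inequality.

Several ingredients are borrowed. Comparing two starting points through the one
with lower potential comes from \cite[Section~5.4]{ALPW22} and \cite{ALPW24}.
Bounding acceptance probabilities by the symmetry of the proposal and Jensen's
inequality comes from \cite{ALPW24}; see also \cite{Power}. The two-point
inequality above is a fixed-scale version of Haj{\l}asz's \cite{Hajlasz}, and
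suprema over balls are a standard tool for Sobolev inequalities at a fixed scale
\cite{Tessera}. Lemmas~\ref{lem:target} and~\ref{lem:positive} are known, and we
prove them only for completeness. Our contribution is
Proposition~\ref{prop:transfer}, with its proof by Lemma~\ref{lem:lip}, and the
one-step overlap estimate of Lemma~\ref{lem:overlap}.

\subsection{A roadmap}

\begin{itemize}
\item Section~\ref{sec:transfer} shows that a kernel with local overlap inherits
the Poincar\'e inequalities of its invariant measure.
\item Section~\ref{sec:rwm} applies this to the RWM. The main result is
Theorem~\ref{thm:main}, which contains \eqref{eq:original}.
\item Appendix~\ref{app} recalls the semigroup proof of the Poincar\'e
inequalities for the target.
\end{itemize}

\subsection{Notation}

Throughout, $\mu$ is a probability measure on $\R^d$ with a Lebesgue density
$\varpi$, and $P$ is a $\mu$-invariant Markov kernel. Sets and functions are Borel.
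\begin{itemize}
\item $|\cdot|$ is the Euclidean norm, $\|\cdot\|_p$ is the norm of
$\mathrm{L}^p(\mu)$, and $\ELL_0(\mu)$ is the mean-zero subspace of $\ELL(\mu)$.
We write $Z$ for an $\mathcal{N}(0,I_d)$ random vector.
\item A Lipschitz function $g$ is differentiable almost everywhere, by
Rademacher's theorem, and $\|\nabla g\|_p$ is the $\mathrm{L}^p(\mu)$ norm of
$|\nabla g|$.
\item With $\mu\otimes P(\dif x,\dif w)=\mu(\dif x)P(x,\dif w)$, we set
\[
D_p(f):=\Big(\int|f(w)-f(x)|^p\,\mu\otimes P(\dif x,\dif w)\Big)^{1/p}.
\]
The Dirichlet form is $\calE(P,f)=\mu\big(f\cdot(f-Pf)\big)=\frac12D_2(f)^2$.
\item As in \cite{ALPW22}, the conductance and the right spectral gap are
\[
\kappa(0):=\inf_{0<\mu(A)<1}
\frac{\mu\otimes P(A\times A^\complement)}{\mu(A)\mu(A^\complement)},\qquad
\GapR(P):=\inf_{f\in\ELL_0(\mu),\,f\ne0}\frac{\calE(P,f)}{\|f\|_2^2}.
\]
The spectral gap $\Gap(P)$ is one minus the operator norm of $P$ on $\ELL_0(\mu)$.
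\end{itemize}

\section{Close coupling meets Poincar\'e}\label{sec:transfer}

We need one property of the target and one of the kernel.

\begin{defn}
Let $p\in[1,\infty)$ and $C_p,\delta,\varepsilon>0$.
\begin{enumerate}
\item The measure $\mu$ satisfies an \emph{$\mathrm{L}^p$ Poincar\'e inequality}
with constant $C_p$ if $\|g-\mu(g)\|_p\le C_p\|\nabla g\|_p$ for every bounded
Lipschitz $g$.
\item The kernel $P$ is \emph{$(\delta,\varepsilon)$-close coupling} if, whenever
$|x-y|<\delta$, there is a measure $\nu$ of mass at least $\varepsilon$ with
$\nu\le P(x,\cdot)$ and $\nu\le P(y,\cdot)$. Equivalently, these two laws are
within $1-\varepsilon$ in total variation.
\end{enumerate}
\end{defn}

\begin{prop}\label{prop:transfer}
Let $\mu$ satisfy an $\mathrm{L}^p$ Poincar\'e inequality with constant $C_p$, and
let $P$ be $(\delta,\varepsilon)$-close coupling. Then for every bounded $f$,
\begin{equation}\label{eq:transfer}
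\|f-\mu(f)\|_p\le2\,\varepsilon^{-1/p}\Big(1+\frac{C_p}{\delta}\Big)D_p(f).
\end{equation}
In particular, the cases $p=1$ and $p=2$ give, respectively,
\begin{equation}\label{eq:consequences}
\kappa(0)\ge\frac{\varepsilon}{2}\cdot\frac{\delta}{C_1+\delta},\qquad
\GapR(P)\ge\frac{\varepsilon}{8}\Big(\frac{\delta}{C_2+\delta}\Big)^2.
\end{equation}
\end{prop}

\begin{proof}
Define the bounded function
\[
G(x):=\Big(\frac1\varepsilon\int|f(w)-f(x)|^p\,P(x,\dif w)\Big)^{1/p},
\qquad\text{so that}\qquad\|G\|_p=\varepsilon^{-1/p}D_p(f).
\]
Let $|x-y|<\delta$ and let $\nu$ be as in the definition of close coupling. The
triangle inequality in $\mathrm{L}^p(\nu)$ gives
\[
\varepsilon^{1/p}|f(x)-f(y)|
\le\|f(x)-f\|_{\mathrm{L}^p(\nu)}+\|f-f(y)\|_{\mathrm{L}^p(\nu)}
\le\varepsilon^{1/p}\{G(x)+G(y)\}.
\]
For $0<\rho<\delta$, Lemma~\ref{lem:lip} below therefore provides a bounded
Lipschitz $g$ with $|f-g|\le G$ and $|\nabla g|\le2G/\rho$ almost everywhere. Hence
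\[
\|f-\mu(f)\|_p\le2\|f-g\|_p+\|g-\mu(g)\|_p
\le2\Big(1+\frac{C_p}{\rho}\Big)\|G\|_p,
\]
and \eqref{eq:transfer} follows on letting $\rho\uparrow\delta$.

For $f=\one_A$ we have $\|f-\mu(f)\|_1=2\mu(A)\mu(A^\complement)$ and, by
invariance, $D_1(f)=2\,\mu\otimes P(A\times A^\complement)$. This gives the first
bound in \eqref{eq:consequences}. The second follows from
$D_2(f)^2=2\calE(P,f)$ and the density of bounded functions in $\ELL(\mu)$.
\end{proof}

It remains to construct $g$.

\begin{lem}\label{lem:lip}
Let $0<\rho<\delta$, and let $f,G\colon\R^d\to\R$ be bounded functions such that
\[
|f(x)-f(y)|\le G(x)+G(y)\qquad\text{whenever }|x-y|<\delta.
\]
Then there is a bounded Lipschitz function $g$ with $|f-g|\le G$ everywhere and
$|\nabla g|\le2G/\rho$ at every point where $g$ is differentiable.
\end{lem}

\begin{proof}
Set
\[
M_r(x):=\sup_{|y-x|\le r}\{f(y)-G(y)\},\qquad
g(x):=\frac1\rho\int_0^\rho M_r(x)\,\dif r.
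\]
The integrand is bounded and nondecreasing in $r$, so $g$ is well defined and
bounded. Taking $y=x$ for the lower bound and using the hypothesis for the upper
bound, we have
\begin{equation}\label{eq:sandwich}
f(x)-G(x)\le M_r(x)\le f(x)+G(x),\qquad0\le r<\delta.
\end{equation}
Thus $|f-g|\le G$. Now let $t:=|y-x|<\delta-\rho$. Inclusion of balls gives
$M_r(y)\le M_{r+t}(x)$, and so by \eqref{eq:sandwich},
\[
\rho\{g(y)-g(x)\}\le\int_0^\rho\{M_{r+t}(x)-M_r(x)\}\,\dif r
=\int_0^t\{M_{\rho+r}(x)-M_r(x)\}\,\dif r\le2tG(x).
\]
Since $G$ is bounded and the roles of $x$ and $y$ can be exchanged, $g$ is
Lipschitz. Dividing by $t$ and letting $y\to x$ in the direction of $\nabla g(x)$
gives the gradient bound.
\end{proof}

\begin{rem}
If $f-G$ is the indicator of a set $S$, then $g=(1-\mathrm{dist}(\cdot,S)/\rho)_+$.
This is the familiar cutoff from which three-set inequalities are derived in
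\cite[Section~3]{ALPW24}. In general, $g$ applies this cutoff to all the level
sets of $f-G$ at once, which is why no reduction to sets is needed.
\end{rem}

\section{Conductance and spectral gap of the RWM}\label{sec:rwm}

From now on $\varpi\propto\exp(-U)$, and we make the following assumption.

\begin{assumption}\label{ass:U}
The potential $U\colon\R^d\to\R$ is differentiable, and there are $0<m\le L$ with
\[
\frac m2|z|^2\le U(x+z)-U(x)-\langle\nabla U(x),z\rangle\le\frac L2|z|^2,
\qquad x,z\in\R^d.
\]
\end{assumption}

For $\varsigma>0$, put $h:=\varsigma/\sqrt{Ld}$ and let $q$ be the density of
$\mathcal{N}(0,h^2I_d)$. In the notation of \cite[Section~5.3]{ALPW22},
$h=\sigma d^{-1/2}$ with $\sigma=\varsigma/\sqrt L$. The RWM kernel is the
$\mu$-reversible kernel
\[
P(x,A)=\int_A\alpha(x,w)\,q(w-x)\,\dif w+\one_A(x)\{1-\alpha(x)\},
\]
where $\alpha(x,w):=1\wedge e^{U(x)-U(w)}$ and
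$\alpha(x):=\int\alpha(x,w)\,q(w-x)\,\dif w$.

\begin{thm}\label{thm:main}
Let Assumption~\ref{ass:U} hold, let $\varsigma>0$, and write
$s:=h\sqrt m=\varsigma\sqrt{m/(Ld)}$. Then
\[
\kappa(0)\ge\frac{e^{-\varsigma^2/2}}{16}\cdot\frac{s}{2+s},\qquad
\Gap(P)=\GapR(P)\ge\frac{e^{-\varsigma^2/2}}{64}\Big(\frac{s}{1+s}\Big)^2.
\]
\end{thm}

\begin{proof}
By Lemma~\ref{lem:overlap}, $P$ is close coupling with $\delta=h$ and
$\varepsilon=e^{-\varsigma^2/2}/8$. By Lemma~\ref{lem:target}, we may take
$C_1=2/\sqrt m$ and $C_2=1/\sqrt m$. The two bounds are then
\eqref{eq:consequences}, and $\Gap(P)=\GapR(P)$ by Lemma~\ref{lem:positive}.
\end{proof}

\begin{cor}
Under Assumption~\ref{ass:U}, if $\varsigma\le0.073$ then
\[
\kappa(0)\ge0.03\,\varsigma\sqrt{\frac{m}{Ld}},\qquad
\Gap(P)=\GapR(P)\ge0.013\,\varsigma^2\frac{m}{Ld}.
\]
In particular, \eqref{eq:original} holds.
\end{cor}

\begin{proof}
We have $s\le\varsigma\le0.073$ and $e^{-\varsigma^2/2}\ge0.997$, while
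$16\cdot2.073<33.2$ and $64\cdot1.073^2<74$.
\end{proof}

\begin{rem}
For arbitrary $\varsigma>0$, the inequalities $2+s\le3e^{\varsigma^2/2}$ and
$(1+s)^2\le2e^{\varsigma^2}$ give
\[
\kappa(0)\ge\frac{e^{-\varsigma^2}}{48}\,s,\qquad
\Gap(P)\ge\frac{e^{-3\varsigma^2/2}}{128}\,s^2.
\]
Theorem~\ref{thm:main} therefore also contains the lower bounds for Gaussian
targets in \cite[Section~5.4]{ALPW22}, and the lower bound
$\Gap(P)\ge1.972\times10^{-4}\,e^{-2\varsigma^2}s^2$ of \cite[Theorem~1]{ALPW24}.
\end{rem}

\begin{rem}
The bound on $\GapR(P)$ in \eqref{eq:consequences} requires only an $\ELL$
Poincar\'e inequality for $\mu$. Under that hypothesis the conductance method
gives a gap of order $h^4$ for small $h$ \cite{GDK,LT}, and Liu and Tong
\cite[Section~4.1]{LT} conjecture that this exponent is an artefact of the method.
For their class of non-smooth targets and their range of step sizes, they prove
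that the RWM is $(h/4,1/4)$-close coupling. Proposition~\ref{prop:transfer} then
gives $\GapR(P)\ge h^2/\{32(4C_2+h)^2\}$, which confirms the conjecture.
\end{rem}

We now turn to the three lemmas. The first uses only the upper bound in
Assumption~\ref{ass:U}.

\begin{lem}\label{lem:overlap}
The RWM kernel is $(h,e^{-\varsigma^2/2}/8)$-close coupling.
\end{lem}

\begin{proof}
Let $y=x+hv$ with $|v|<1$, the two points being labelled so that $U(x)\le U(y)$.
Write $w=x+hz$, and let $H:=\{z:\langle\nabla U(x),z\rangle\le0\}$. For $z\in H$
we have $U(w)-U(x)\le Lh^2|z|^2/2=\varsigma^2|z|^2/(2d)$, so that
\[
\alpha(y,w)\ge\alpha(x,w)\ge e^{-\varsigma^2|z|^2/(2d)},\qquad
\frac{q(w-y)}{q(w-x)}=e^{\langle z,v\rangle-|v|^2/2}
\ge e^{-|\langle z,v\rangle|-1/2}.
\]
Consequently $P(x,\cdot)$ and $P(y,\cdot)$ both dominate the measure
\[
\nu(\dif w):=\one_H(z)\,e^{-\psi(z)}\,q(w-x)\,\dif w,\qquad
\psi(z):=\frac{\varsigma^2|z|^2}{2d}+|\langle z,v\rangle|+\frac12.
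\]
The function $\psi$ is even and $H\cup(-H)=\R^d$. By symmetry and Jensen's
inequality,
\[
\nu(\R^d)=\Ebb\big[\one_H(Z)e^{-\psi(Z)}\big]
\ge\tfrac12\,\Ebb\big[e^{-\psi(Z)}\big]
\ge\tfrac12\exp\Big(-\frac{\varsigma^2}{2}-\sqrt{\frac2\pi}-\frac12\Big).
\]
The claim follows because $\sqrt{2/\pi}+1/2<1.3<\log4$.
\end{proof}

The second lemma concerns the target alone and is classical \cite{BL,Ledoux,BGL}.
It is proved in Appendix~\ref{app}.

\begin{lem}\label{lem:target}
Under Assumption~\ref{ass:U}, every bounded Lipschitz $g$ satisfies
\[
\|g-\mu(g)\|_1\le\frac{\pi}{2\sqrt m}\|\nabla g\|_1,\qquad
\|g-\mu(g)\|_2\le\frac{1}{\sqrt m}\|\nabla g\|_2.
\]
\end{lem}

The third rules out negative spectrum, as in the earlier proofs.

\begin{lem}[{\cite[Lemma~3.1]{Bax}}]\label{lem:positive}
The RWM kernel is a positive operator on $\ELL(\mu)$. Hence $\Gap(P)=\GapR(P)$.
\end{lem}

\begin{proof}
By density it suffices to consider bounded $f$. Put $f_t:=f\one_{\{\varpi>t\}}$,
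and write $q=k*k$, where $k$ is the density of $\mathcal{N}(0,h^2I_d/2)$.
Dropping the nonnegative contribution of rejections and using Fubini's theorem,
\[
\mu(f\cdot Pf)\ge\iint f(x)f(w)\{\varpi(x)\wedge\varpi(w)\}\,q(w-x)\,\dif x\,\dif w
=\int_0^\infty\!\!\int(f_t*k)(u)^2\,\dif u\,\dif t\ge0.
\]
The norm of the positive self-adjoint operator $P$ on $\ELL_0(\mu)$ is the
supremum of its Rayleigh quotient, which is $1-\GapR(P)$.
\end{proof}

\appendix

\section{Poincar\'e inequalities for the target}\label{app}

The following is the standard semigroup argument; see \cite{Ledoux} and
\cite[Chapter~4]{BGL}.

\begin{proof}[Proof of Lemma~\ref{lem:target}]
The potential $U_\eta(x):=\Ebb[U(x+\eta Z)]$ satisfies Assumption~\ref{ass:U} with
the same constants, and $0\le U_\eta-U\le L\eta^2d/2$. Smoothing $g$ in the same
way gives functions that converge to $g$ uniformly, with gradients converging
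boundedly almost everywhere. We may therefore assume that $U$ is smooth with
bounded derivatives of order two and higher, and that $g$ lies in the space
$C_b^\infty$ of bounded smooth functions with bounded derivatives of all orders.

Let $(S_t)$ be the semigroup of the diffusion
$\dif X_t=-\nabla U(X_t)\,\dif t+\sqrt2\,\dif B_t$. It preserves $\mu$ and
$C_b^\infty$, and its generator $\mathcal{L}=\Delta-\langle\nabla U,\nabla\rangle$
satisfies $\mu(g\,\mathcal{L}\phi)=-\mu(\langle\nabla g,\nabla\phi\rangle)$ for
$\phi\in C_b^\infty$. By strong convexity, the distance between two solutions
driven by the same Brownian motion contracts by at least the factor $e^{-mt}$.
Hence $S_t\phi\to\mu(\phi)$ pointwise as $t\to\infty$, and
\begin{equation}\label{eq:commute}
|\nabla S_t\phi|\le e^{-mt}S_t|\nabla\phi|.
\end{equation}
Integrating $\partial_tS_t\phi=\mathcal{L}S_t\phi$ against $g$ yields
\begin{equation}\label{eq:cov}
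\mu\big(\{g-\mu(g)\}\phi\big)
=\int_0^\infty\mu\big(\langle\nabla g,\nabla S_t\phi\rangle\big)\,\dif t.
\end{equation}
For $\phi=g$, the right-hand side is at most $\|\nabla g\|_2^2/m$ by
\eqref{eq:commute} and Cauchy--Schwarz. This is the $\ELL$ inequality.

Now let $|\phi|\le1$. Differentiating $u\mapsto S_u\{(S_{t-u}\phi)^2\}$, and then
using Jensen's inequality and \eqref{eq:commute}, we find
\[
1\ge S_t(\phi^2)-(S_t\phi)^2
=2\int_0^tS_u\big(|\nabla S_{t-u}\phi|^2\big)\,\dif u
\ge\frac{e^{2mt}-1}{m}\,|\nabla S_t\phi|^2.
\]
The right-hand side of \eqref{eq:cov} is therefore at most
\[
\|\nabla g\|_1\int_0^\infty\sqrt{\frac{m}{e^{2mt}-1}}\,\dif t
=\frac{\pi}{2\sqrt m}\|\nabla g\|_1.
\]
Taking $\phi=\tanh(n\{g-\mu(g)\})$ and letting $n\to\infty$ gives the
$\mathrm{L}^1$ inequality.
\end{proof}

\end{document}
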